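\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\area{\operatorname{area}}
\def\ann{\operatorname{ann}}
\def\dist{\operatorname{dist}}
\def\inte{\operatorname{int}}

\begin{document}
\title[Complementary components of wandering domains]{Complementary components of multiply connected wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every continuum which does not separate the plane is a complementary component of a multiply connected wandering domain of some transcendental entire function $f$, and that one can take $\log M(r,f)=(\log r)^{1+o(1)}$. This characterizes the bounded complementary components of such domains. It settles the problem, recorded by Bergweiler and Rempe, whether anything other than points and sets bounded by Jordan curves can occur, and it answers a question of Rippon and Stallard. We also construct a doubly connected wandering domain whose two boundary components are pseudo-circles of positive Lebesgue measure.
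\end{abstract}

\maketitle

\section{Introduction and main results}

The \emph{Fatou set} $\mathcal F(f)$ of a transcendental entire function $f$ is the largest open set on which the iterates $f^n$ form a normal family. Its complement is the \emph{Julia set} $\mathcal J(f)$. Baker \cite{Bak63} discovered that a component $U$ of $\mathcal F(f)$ can be multiply connected. He later proved that every such $U$ is a bounded wandering domain in which $f^n\to\infty$ \cite{Bak84}. The dynamics inside $U$ was described in detail by Bergweiler, Rippon and Stallard \cite{BRS13}, but much less is known about the shape of $U$. This article is concerned with the \emph{complementary components} of $U$, that is, the components of $\C\setminus U$.

Kisaka and Shishikura \cite{KS08} showed that $U$ can be doubly connected. Bishop \cite{Bis18} constructed multiply connected wandering domains bounded by $C^1$ curves, and Baumgartner \cite{Bau15} gave general conditions under which $\partial U$ consists of Jordan curves. Rippon and Stallard \cite[Section 7]{RS19} found examples with uncountably many complementary components. They asked whether a complementary component can be a point, and whether it can have non-empty interior contained in the Fatou set (``type 2'' in their terminology). Burkart and Lazebnik \cite{BL21} showed that points do occur. In the discussion following Question 6.19 of their survey \cite{BR25}, Bergweiler and Rempe record as open whether there are other types of complementary components.

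We determine all bounded complementary components. A compact set $K\subset\C$ is called \emph{full} if $\C\setminus K$ is connected. We write $M(r,f)=\max_{|z|=r}|f(z)|$.

\begin{theorem}\label{thmA}
Let $K\subset\C$ be a non-empty full compact set. Then there exists a transcendental entire function $f$ with
\begin{equation}\label{growth}
\log\log M(r,f)\le \log\log r+\mathcal O\bigl((\log\log r)^{2/3}\bigr)
\end{equation}
and a multiply connected Fatou component $U$ of $f$ such that every component of $K$ is a complementary component of $U$. Moreover, $f^n\to\infty$ uniformly on $K$ and $\partial K\subset\mathcal J(f)$.
\end{theorem}

Here $K$ itself is realized, without any change of coordinates. A bounded complementary component of a domain is always a full continuum, so we obtain the following.

\begin{corollary}
A bounded set is a complementary component of a multiply connected Fatou component of some transcendental entire function if and only if it is a full continuum.
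\end{corollary}

For instance, a line segment, a pseudo-arc, an arc of positive area and the Mandelbrot set all occur. The interior of $K$ in Theorem \ref{thmA} lies in $\mathcal F(f)$, so taking a closed disk answers the second question of Rippon and Stallard. The function has order zero. The main term in \eqref{growth} cannot be lowered, since $\log M(r,f)/\log r\to\infty$ for every transcendental entire function.

Theorem \ref{thmA} says nothing about the unbounded complementary component, and the domains it produces are infinitely connected. One might therefore still expect the outer boundary, or the boundary components of a finitely connected domain, to be Jordan curves. Our second result shows that they need not even contain an arc. A \emph{pseudo-circle} is a hereditarily indecomposable circle-like continuum which separates the plane; see Section 2.

\begin{theorem}\label{thmB}
There exists a transcendental entire function with a doubly connected Fatou component whose two boundary components are pseudo-circles of positive area.
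\end{theorem}

The closest earlier results use approximation theory, a method introduced into the subject by Eremenko and Lyubich \cite{EL87}. Boc Thaler \cite{BT21} prescribed the shape of simply connected wandering domains. Mart\'i-Pete, Rempe and Waterman \cite{MRW25a} realized every full compact set as a wandering compact set of an entire function; see also \cite{EMR26}. These results do not provide a Fatou component surrounding the given set. In \cite{MRW25b} it is shown that every bounded domain $U$ with $U=\inte\overline U$ is a Fatou component of a \emph{meromorphic} function. The iterates are injective on $U$ there, which is impossible for a multiply connected Fatou component of an entire function. In fact, some domains bounded by finitely many Jordan curves cannot be realized by entire functions \cite[Corollary 3.5]{MRW25b}. By Theorem \ref{thmA}, no such obstruction can be seen in a single bounded complementary component. We do not characterize the domains $U$ themselves, which is \cite[Question 6.19]{BR25}.

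\smallskip
We outline the two constructions. For Theorem \ref{thmA}, the function is a series of rescaled polynomials. At each scale it is nearly the identity on the image of $K$, and it is large outside a lemniscate around this image. As in \cite{BT21,MRW25a}, the iterates are controlled on shrinking neighbourhoods of $K$. Lemniscates were used to shape polynomial Julia sets by Lindsey and Younsi \cite{LY19}. We change the lemniscate only rarely, which gives \eqref{growth}. The maximum principle then places the boundaries of all the neighbourhoods in one Fatou component.

For Theorem \ref{thmB}, the boundary components are intersections of nested annuli, as in the constructions of invariant pseudo-circles by Handel \cite{Han82}, Herman \cite{Her86} and Ch\'eritat \cite{Che11}. A variant of the Faber polynomials lets us control the inner and the outer boundary simultaneously, and we keep the areas of the annuli bounded below.

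\medskip
\noindent{\bf\textit{Structure of the article.}} Section 2 collects the facts we need about lemniscates and pseudo-circles. Theorem \ref{thmA} is proved in Section 3 and Theorem \ref{thmB} in Section 4. The two proofs are independent.

\section{Preliminaries}

\subsection{Definitions and notation}
We write $D(a,r)$ for the open disk of radius $r$ about $a$, and put $\D=D(0,1)$ and $\ann(a,b)=\{z:a<|z|<b\}$. Exponents on functions called $f$, $g$ or $p$ denote iterates. All other positive exponents denote powers.

An \emph{annulus} is a bounded doubly connected domain whose bounded complementary component is not a point. A connected subset of an annulus is \emph{essential} if it separates the two complementary components. By Alexander duality, a compact plane set homeomorphic to a full set is full.

\subsection{Lemniscates}
Besides Runge's theorem, we use Hilbert's lemniscate theorem in the following form.

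\begin{lemma}\label{hilbert}
Let $E$ be a non-empty full compact set and $V$ a bounded open neighbourhood of $E$. Then $V$ contains a full compact neighbourhood of $E$. If $0\in E$, there is a polynomial $q$ with $q(0)=0$, $|q|<1/2$ on $E$ and $|q|>2$ on $\C\setminus V$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.5.8]{Ran95} there are a polynomial $q_0$ and $c>1$ with $|q_0|<1$ on $E$ and $|q_0|\ge c$ on $\C\setminus V$. The set $\{|q_0|\le1\}$ is full by the maximum principle. For the second claim, take $q(w)=wq_0(w)^k$ with $k$ large.
\end{proof}

\subsection{Pseudo-circles}
A continuum is \emph{hereditarily indecomposable} if, of any two intersecting subcontinua, one contains the other. It is \emph{circle-like} (respectively \emph{arc-like}) if for every $\varepsilon>0$ it can be mapped continuously onto a circle (an arc) with all fibres of diameter less than $\varepsilon$; see \cite{Nad92}. An arc-like plane continuum does not separate the plane. Pseudo-circles were constructed by Bing \cite{Bin51}, and they are all homeomorphic \cite{Fea70}. We use two known properties.
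\begin{itemize}
\item[(P1)] A pseudo-circle has exactly two complementary components and is the boundary of each \cite{Bin51}.
\item[(P2)] The preimage of an essential pseudo-circle under a covering of degree two between annuli is an essential pseudo-circle \cite{Hea93}. Hence the same holds whenever the degree is a power of two.
\end{itemize}

\begin{lemma}\label{stable}
To each pseudo-circle $X$ and each $n\ge0$ one can assign an open neighbourhood $O(X,n)$ of $X$ with the following property. If $X_0,X_1,\dots$ are pseudo-circles and $Y\subset\bigcap_n O(X_n,n)$ is a continuum which separates the plane, then $Y$ is a pseudo-circle.
\end{lemma}

\begin{proof}
Take a continuous map from $X$ to the circle with fibres of diameter less than $2^{-n}$. It extends continuously to a neighbourhood of $X$. By compactness, its fibres have diameter at most $2^{-n}$ on a smaller neighbourhood.

Call a pair of intersecting continua \emph{$n$-bad} if each contains a point at distance at least $2^{-n}$ from the other. Hausdorff limits of $n$-bad pairs are $n$-bad, and $X$ contains no such pair. Hence some neighbourhood of $X$ contains none. Let $O(X,n)$ be a neighbourhood with both properties.

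The continuum $Y$ contains no $n$-bad pair for any $n$, so it is hereditarily indecomposable. It also has maps to the circle with fibres of diameter at most $2^{-n}$. These are onto for large $n$, since otherwise $Y$ would be arc-like and would not separate the plane.
\end{proof}

\begin{lemma}\label{fat}
Let $P:C\to C'$ be a holomorphic covering between annuli whose degree is a power of two, and suppose that $\area C>1$. Then there is an essential pseudo-circle $Y\subset C'$ such that $P^{-1}(Y)$ is an essential pseudo-circle of area greater than $1$.
\end{lemma}

\begin{proof}
The measure $S\mapsto\area P^{-1}(S)$ on $C'$ is absolutely continuous and has mass greater than $1$. So some Cantor set $S\subset C'$ has measure greater than $1$. Identify $C'$ topologically with $\widehat\C\setminus\{0,\infty\}$, and take an essential pseudo-circle $Y'$ and a Cantor set $S'\subset Y'$. A homeomorphism between totally disconnected compact subsets of the sphere extends to a homeomorphism of the sphere \cite[Chapter 13]{Moi77}. Thus some homeomorphism of the sphere fixes $0$ and $\infty$ and maps $S'$ onto $S$. Let $Y$ be the image of $Y'$ and apply (P2).
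\end{proof}

\section{Proof of Theorem \ref{thmA}}

We first introduce a family of functions satisfying \eqref{growth}, and then prove a technical version of the theorem within this family. Put
\[
d_n=2^{n^2},\qquad R_1=2,\qquad R_{n+1}=R_n^{d_n}.
\]
For a polynomial $P$, let $\|P\|$ be the sum of the moduli of its coefficients. This norm is submultiplicative. We call $P$ \emph{$n$-admissible} if
\[
P(w)=\sum_{4d_n\le k\le d_{n+1}/2}c_kw^k\qquad\text{and}\qquad\|P\|\le R_n .
\]
A sequence $(P_n)_{n\ge2}$ is \emph{admissible} if each $P_n$ is $n$-admissible. With such a sequence we associate
\[
T_n(z)=R_{n+1}P_n(z/R_n),\qquad f=\sum_{n=2}^\infty T_n,\qquad F_n(w)=\frac{f(R_nw)}{R_{n+1}}.
\]

\begin{lemma}\label{series}
For every admissible sequence, $f$ is entire, $f(0)=0$, and \eqref{growth} holds. Moreover, for $n\ge2$,
\begin{align}
\sum_{k\ge n}|T_k(z)|&\le 2/R_n &&\text{for } |z|\le\sqrt{R_n},\label{tail}\\
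|f(z)|&\le\sqrt{R_{n+2}} &&\text{for } |z|\le\sqrt{R_{n+1}},\label{upper}\\
|F_n(w)-P_n(w)|&\le 2^{-n}\max\{1,|w|/2\}^{d_n} &&\text{for } |w|\le\sqrt{R_{n+1}}/R_n.\label{model}
\end{align}
\end{lemma}

\begin{proof}
For $|z|\le\sqrt{R_k}$ we have $|T_k(z)|\le R_k^{d_k+1-2d_k}\le1/R_k$. This gives \eqref{tail} and the locally uniform convergence of the series. For all $z$,
\[
|T_k(z)|\le R_{k+1}^2\max\{1,|z|/2\}^{d_{k+1}/2},
\]
and the right side increases with $k$. Let $|z|\le\sqrt{R_{n+1}}$ and $z=R_nw$. The terms with $k>n$ contribute at most $1$. Hence
\[
|f(z)|\le nR_{n+1}^{2+d_{n+1}/4},\qquad
|f(z)-T_n(z)|\le nR_n^{2+d_n/2}\max\{1,|w|/2\}^{d_n}.
\]
Since $d_n\ge16$ and $R_n\ge2^n$, these imply \eqref{upper} and \eqref{model}.

If $\sqrt{R_n}\le r\le\sqrt{R_{n+1}}$, then \eqref{upper} gives $\log M(r,f)\le d_nd_{n+1}\log r$. Here $\log(d_nd_{n+1})=\mathcal O(n^2)$, while
\[
\log\log r\ge\log(d_1\cdots d_{n-1})-\mathcal O(1)=\tfrac13(1+o(1))\,n^3\log2 .
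\]
This proves \eqref{growth}.
\end{proof}

Let $q$ be a polynomial with
\begin{equation}\label{std}
q(0)=0\qquad\text{and}\qquad |q(w)|>2\quad\text{for }|w|\ge2 .
\end{equation}
We define
\[
P_{n,q}(w)=w\bigl(1-(1-w)^{2n^2}\bigr)^{4d_n}+q(w)^{n^3d_n}.
\]

\begin{lemma}\label{block}
There is $\nu(q)\ge2$ such that, for $n\ge\nu(q)$, the polynomial $P_{n,q}$ is $n$-admissible and every admissible sequence with $P_n=P_{n,q}$ satisfies the following.
\begin{itemize}
\item[(a)] If $|w-1|\le1/2$ and $|q(w)|\le1/2$, then $|F_n(w)-w|\le2^{1-n}$.
\item[(b)] If $|q(w)|\ge2$ and $|w|\le\sqrt{R_{n+1}}/R_n$, then $|F_n(w)|>2$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomial $P_{n,q}$ vanishes to order at least $4d_n$ at $0$. Its degree and $\log^+\|P_{n,q}\|$ are both $\mathcal O(n^3d_n)$, which is $o(d_{n+1})$ and $o(\log R_n)$. So it is $n$-admissible for large $n$.

In case (a) we have $|1-w|^{2n^2}\le d_n^{-2}$. Thus, for large $n$,
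\[
|P_{n,q}(w)-w|\le\tfrac32\bigl(e^{4/d_n}-1\bigr)+2^{-n^3d_n}\le2^{-n},
\]
and (a) follows from \eqref{model}.

For (b), put $t=2+|w|$. As $q$ is not constant, there is $c>0$ such that $|q(w)|\ge t^c$ whenever $|q(w)|\ge2$. By \eqref{model},
\[
|F_n(w)|\ge t^{cn^3d_n}-t^{1+8n^2d_n}-t^{d_n}.
\]
For large $n$ the right side exceeds $2$ for all $t\ge2$.
\end{proof}

Given an admissible sequence and an integer $m\ge2$, we consider the rescaled iterates
\[
\phi_n(w)=\frac{f^{n-m}(R_mw)}{R_n},\qquad n\ge m.
\]
Thus $\phi_m$ is the identity and $\phi_{n+1}=F_n\circ\phi_n$. Note that $\phi_n$ depends on all terms of the sequence.

\begin{theorem}\label{tech}
Let $K\subset D(1,1/2)$ be a non-empty full compact set. Then there are an admissible sequence, integers $2\le m=n_1<n_2<\cdots$, and compact neighbourhoods $K_j\subset D(1,1/2)$ of $K$, contained in the $1/j$-neighbourhood of $K$, such that
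\begin{itemize}
\item[(i)] $|F_n(w)|>2$ for $n\ge m$ and $2\le|w|\le\sqrt{R_{n+1}}/R_n$;
\item[(ii)] $\phi_n(K)\subset D(1,1/2)$ for $n\ge m$;
\item[(iii)] $|\phi_{n_j+1}|>2$ on $\partial K_j$ for $j\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
We shall choose polynomials $q_j$ satisfying \eqref{std} and put
\begin{equation}\label{rule}
P_n=0\quad\text{for }n<n_1,\qquad P_n=P_{n,q_j}\quad\text{for }n_j\le n<n_{j+1}.
\end{equation}
Let $\mathcal S_j$ be the set of admissible sequences whose terms with $n<n_j$ are given by \eqref{rule}. We also construct open sets $W_j\supset K$ and injective holomorphic maps $\psi_j:W_j\to D(1,1/2)$. We start with $W_1=D(1,1/2)$ and $\psi_1(w)=w$.

\smallskip
\emph{Step 1: the choice of $K_j$ and $q_j$.} Suppose that $W_j$ and $\psi_j$ are given. Choose a compact set $K_j\subset W_j$ in the $1/j$-neighbourhood of $K$, a full compact set $E_j$ and an open set $W_{j+1}$ with
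\[
K\subset W_{j+1},\qquad \overline{W_{j+1}}\subset\inte E_j,\qquad E_j\subset\inte K_j .
\]
The set $\psi_j(E_j)\cup\{0\}$ is full and lies in $D(0,2)\setminus\psi_j(\partial K_j)$. Lemma \ref{hilbert} gives a polynomial $q_j$ satisfying \eqref{std}, with $|q_j|<1/2$ on $\psi_j(E_j)$ and $|q_j|>2$ on $\psi_j(\partial K_j)$. Choose $\delta_j>0$ so small that
\begin{itemize}
\item[($\alpha$)] $|w-1|<1/2$ and $|q_j(w)|<1/2$ whenever $\dist(w,\psi_j(E_j))\le2\delta_j$;
\item[($\beta$)] $|q_j(w)|>2$ whenever $\dist(w,\psi_j(\partial K_j))\le\delta_j$;
\item[($\gamma$)] every holomorphic function on $\inte E_j$ which differs from $\psi_j$ by at most $2\delta_j$ is injective on $W_{j+1}$.
\end{itemize}
None of these choices involves $n_j$. We require of $n_j$ that $n_j\ge\nu(q_j)$, that $2^{2-n_j}\le\delta_j$, and that
\begin{equation}\label{close}
|\phi_{n_j}-\psi_j|<\delta_j\quad\text{on }K_j,\text{ for every sequence in }\mathcal S_j .
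\end{equation}
For $j=1$ any large $n_1$ will do, because $\phi_{n_1}$ is the identity.

\smallskip
\emph{Step 2: the choice of $\psi_{j+1}$.} Suppose that $n_j$ has been chosen. For $n_j<N\le\infty$, let $\mathcal S_j(N)$ consist of the sequences in $\mathcal S_j$ with $P_n=P_{n,q_j}$ for $n_j\le n<N$. Consider such a sequence. If $n_j\le n<N$ and $|\phi_n-\psi_j|\le2\delta_j$ on $E_j$, then ($\alpha$) and Lemma \ref{block}(a) give $|\phi_{n+1}-\phi_n|\le2^{1-n}$ on $E_j$. Starting from \eqref{close}, induction yields
\begin{equation}\label{drift}
|\phi_n-\phi_l|\le2^{2-l}\quad\text{and}\quad|\phi_n-\psi_j|\le2\delta_j\qquad\text{on }E_j
\end{equation}
for all integers $l,n$ with $n_j\le l\le n\le N$.

The set $\mathcal S_j(\infty)$ has exactly one element. Denote the corresponding functions by $f_*$ and $\phi^*_n$. By \eqref{drift}, the $\phi_n^*$ converge uniformly on $E_j$. Let $\psi_{j+1}$ be the restriction of the limit to $W_{j+1}$. It is injective by ($\gamma$) and takes values in $D(1,1/2)$ by ($\alpha$). Step 1 now provides $K_{j+1}$, $q_{j+1}$ and $\delta_{j+1}$.

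\smallskip
\emph{Step 3: the choice of $n_{j+1}$.} Fix $l\ge n_j$ with $2^{2-l}<\delta_{j+1}/3$. For a sequence in $\mathcal S_j(N)$, \eqref{tail} shows that $|f-f_*|\le4/R_N$ on $D(0,\sqrt{R_N})$. Since $l$ is fixed, it follows that for all large $N$ we have $|\phi_l-\phi_l^*|<\delta_{j+1}/3$ on $E_j$ for every sequence in $\mathcal S_j(N)$. By \eqref{drift},
\[
|\phi_N-\psi_{j+1}|\le|\phi_N-\phi_l|+|\phi_l-\phi_l^*|+|\phi_l^*-\psi_{j+1}|<\delta_{j+1}\quad\text{on }K_{j+1}.
\]
We take for $n_{j+1}$ such an $N$ with $N\ge\nu(q_{j+1})$ and $2^{2-N}\le\delta_{j+1}$. Then $\mathcal S_{j+1}=\mathcal S_j(n_{j+1})$, and \eqref{close} holds for $j+1$. This completes the induction.

\smallskip
The sequence \eqref{rule} belongs to every $\mathcal S_j$. Now (i) follows from \eqref{std} and Lemma \ref{block}(b), and (ii) follows from \eqref{drift} and ($\alpha$). Finally, (iii) follows from \eqref{close}, ($\beta$) and Lemma \ref{block}(b).
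\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
All assertions, including \eqref{growth}, are preserved by affine conjugation. So we may assume that $K\subset D(1,1/2)$. Choose a countable set $Z\subset D(1,1/2)\setminus K$ whose set of accumulation points is $\partial K$. Then $K'=K\cup Z$ is compact and full, and the points of $Z$ are isolated in $K'$. We apply Theorem \ref{tech} to $K'$.

By (i) and \eqref{model}, $P_n\ne0$ for $n\ge m$. Different $T_n$ involve different powers of $z$, so $f$ is transcendental. We show that $g(w)=f(R_mw)/R_m$ has the required properties. It satisfies \eqref{growth} and $g(0)=0$, and
\[
g^{n-m}=(R_n/R_m)\,\phi_n .
\]
By (ii), $g^n\to\infty$ uniformly on $K'$.

For $n\ge m$ put
\[
G_n=\{w\in D(0,3):|\phi_n(w)|>2\}.
\]
Since $3R_m\le\sqrt{R_{m+1}}$, \eqref{upper} gives $|\phi_n|\le\sqrt{R_{n+1}}/R_n$ on $D(0,3)$. Hence (i) implies
\[
\ann(2,3)=G_m\subset G_{m+1}\subset\cdots,
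\]
and the iterates of $g$ tend to $\infty$ uniformly on each $G_n$. Moreover, $G_n$ is connected. Indeed, a component other than the one containing $\ann(2,3)$ would be relatively compact in $D(0,3)$. We would have $|\phi_n|=2$ on its boundary, contrary to the maximum principle. Therefore $\bigcup_nG_n$ lies in a single Fatou component $U$ of $g$, and (iii) gives
\begin{equation}\label{inU}
\partial K_j\subset U\qquad\text{for all }j.
\end{equation}

Let $a\in Z$, and let $Q_j$ be the component of $\inte K_j$ containing $a$. Since $a$ is isolated in $K'$, the diameter of $Q_j$ tends to $0$. We have $|\phi_{n_j+1}|>2$ on $\partial Q_j\subset\partial K_j$, while $|\phi_{n_j+1}(a)|<3/2$. By the minimum principle, $\phi_{n_j+1}$ has a zero in $Q_j$. So $a$ is a limit of points which are eventually mapped to the fixed point $0$. As $g^n(a)\to\infty$, we get $a\in\mathcal J(g)$. Hence $\partial K\subset\overline Z\subset\mathcal J(g)$. Since $U$ is connected and not contained in $K$, it follows that $U\cap K=\emptyset$.

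Let $C$ be a component of $K$, and let $C'$ be the component of $\C\setminus U$ containing it. By \eqref{inU}, $C'\subset\bigcap_jK_j=K'$. The points of $Z$ are isolated in $K'$, so $C'\subset K$ and thus $C'=C$. In particular, $U$ is multiply connected.
\end{proof}

\section{Construction of a doubly connected wandering domain: proof of Theorem \ref{thmB}}

The construction rests on two lemmas. The first encloses two given pseudo-circles between level curves of one conformal map.

\begin{lemma}\label{collars}
Let $Y^-$ and $Y^+$ be pseudo-circles, with $Y^-$ in the bounded complementary component of $Y^+$. Let $\Omega$ be the annulus between them, and let $W^\pm$ be disjoint open neighbourhoods of $Y^\pm$. Then there is an annulus $B$ in which $\Omega$ is essential, with
\[
\overline\Omega\subset B\subset\Omega\cup W^-\cup W^+,
\]
and there are numbers $0<s<1<\alpha_1<\alpha_2<\alpha_3<\alpha_4<t$ and a conformal map $\Psi:B\to\ann(s,t)$, under which the inner boundaries correspond, such that
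\begin{align*}
Y^-&\subset\{\alpha_1<|\Psi|<\alpha_2\},& \{|\Psi|\le\alpha_2\}&\subset W^-,\\
Y^+&\subset\{\alpha_3<|\Psi|<\alpha_4\},& \{|\Psi|\ge\alpha_3\}&\subset W^+.
\end{align*}
\end{lemma}

\begin{proof}
By (P1), $\widehat\C\setminus\overline\Omega$ consists of two simply connected domains $H^\pm$ with $\partial H^\pm=Y^\pm$. Exhaust them by increasing sequences of closed Jordan domains $H_k^\pm$ with $\infty\in\inte H_1^+$, and put $\Omega_k=\widehat\C\setminus(H_k^-\cup H_k^+)$. Let $u$ and $u_k$ be the harmonic functions in $\Omega$ and $\Omega_k$ with values $0$ on the inner and $1$ on the outer boundary. They are continuous up to the boundary, since the boundary components are non-degenerate continua.

The distance from $y\in Y^\pm$ to $H_k^\pm$ tends to $0$ uniformly in $y$. The diameters of the continua $H_k^\pm$, and the distance between them, are bounded below. By Beurling's projection theorem \cite[Section 4.5]{Ran95}, $u_k\to0$ uniformly on $Y^-$ and $u_k\to1$ uniformly on $Y^+$. Hence $u_k\to u$ uniformly on $\overline\Omega$.

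Choose $\eta\in(0,1/4)$ such that the subsets $\{u\le2\eta\}$ and $\{u\ge1-2\eta\}$ of $\overline\Omega$ lie in $W^-$ and $W^+$, respectively. Then choose $k$ such that $|u_k-u|<\eta$ on $\overline\Omega$ and $\Omega_k\cap H^\pm\subset W^\pm$. Put $B=\Omega_k$. There is a conformal map $\Psi:B\to\ann(s,t)$ for which $\log|\Psi|$ is an increasing affine function of $u_k$.

The set $\{u_k\le\eta\}$ is connected, lies in $W^-\cup W^+$ and contains $Y^-$. So it lies in $W^-$. Likewise $\{u_k\ge1-\eta\}\subset W^+$. Let $\alpha_2$ and $\alpha_3$ be the values of $|\Psi|$ where $u_k=\eta$ and $u_k=1-\eta$. Choose $\alpha_1\in(s,\min_{Y^-}|\Psi|)$ and $\alpha_4\in(\max_{Y^+}|\Psi|,t)$. Multiplying $\Psi$ and these numbers by a constant, we achieve $s<1<\alpha_1$.
\end{proof}

The second lemma approximates a high power of $\Psi$ by a polynomial which is prescribed in the hole of $B$. Its proof follows the classical estimate for Faber polynomials.

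\begin{lemma}\label{faber}
Let $B$ be an annulus with bounded complementary component $E$, and let $\Psi:B\to\ann(s,t)$ be a conformal map under which the inner boundaries correspond. Suppose that $s<1<\sigma<\tau<t$. Let $\Delta\subset E$ be a closed disk, $\Lambda$ a finite set disjoint from $B\cup\Delta$, $p$ a polynomial and $\varepsilon>0$. Then for every large $N$ there is a polynomial $g$ with
\[
|g-p|<\varepsilon\ \text{on }\Delta,\qquad |g|<\varepsilon\ \text{on }\Lambda,\qquad
\left|\frac{g}{\Psi^N}-1\right|<\varepsilon\ \text{on }\{\sigma\le|\Psi|\le\tau\}.
\]
\end{lemma}

\begin{proof}
By Runge's theorem there is a polynomial $h$ with $|h-p|<\varepsilon/2$ on $\Delta$ and $|h|<\varepsilon/2$ on $\Lambda$. Fix $\rho\in(s,1)$, orient the Jordan curve $\Gamma=\{|\Psi|=\rho\}$ positively, and put
\[
I_N(z)=\frac1{2\pi i}\int_\Gamma\frac{\Psi(\zeta)^N}{\zeta-z}\,d\zeta .
\]
Moving the contour outwards, we see that the restriction of $I_N$ to the inside of $\Gamma$ extends to a holomorphic function $S_N$ on $B\cup E$. By Cauchy's formula, $S_N=\Psi^N+I_N$ in the part of $B$ outside $\Gamma$. Moreover, $I_N=\mathcal O(\rho^N)$ uniformly on $E\cup\{\sigma\le|\Psi|\le\tau\}$.

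For large $N$, the function $h+S_N$ therefore satisfies the three inequalities, with $\Lambda\cap E$ in place of $\Lambda$. The union of the closed Jordan domain $E\cup\{|\Psi|\le\tau\}$ and the finite set $\Lambda\setminus E$ is full. We obtain $g$ from Runge's theorem, approximating $h+S_N$ on the first set and $0$ on the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $n\ge0$ we construct a polynomial $p_n$, an annulus $B_n$, a finite set $Z_n$, and numbers
\[
n+1\le r_n<a_{n,1}<a_{n,2}<a_{n,3}<a_{n,4},
\]
with $r_n$ increasing, such that
\begin{itemize}
\item[(1)] $p_n^n:B_n\to\ann(a_{n,1},a_{n,4})$ is a covering whose degree is a power of two.
\end{itemize}
We divide $B_n$ into a compact part and two annuli, which we call collars:
\begin{gather*}
A_n=\{z\in B_n:a_{n,2}\le|p_n^n(z)|\le a_{n,3}\},\\
C_n^-=\{z\in B_n:|p_n^n(z)|<a_{n,2}\},\qquad C_n^+=\{z\in B_n:|p_n^n(z)|>a_{n,3}\}.
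\end{gather*}
We require further that
\begin{itemize}
\item[(2)] $p_n^i(\overline{B_n}\cup Z_n)\subset D(0,r_n)$ for $0\le i<n$;
\item[(3)] $p_n(\overline\D)\subset\D$ and $p_n^n(Z_n)\subset\D$;
\item[(4)] $\area C_n^\pm>1$.
\end{itemize}
Given these data, we can choose $\varepsilon_n>0$, with $\varepsilon_n\le\varepsilon_{n-1}/2$ if $n\ge1$, such that every entire function $f$ with $|f-p_n|\le2\varepsilon_n$ on $\overline{D(0,r_n)}$ satisfies
\begin{equation}\label{robust}
f(\overline\D)\subset\D,\qquad f^n(Z_n)\subset\D,\qquad |f^n|>r_n\ \text{on }A_n .
\end{equation}
Consecutive stages will be related as follows, for certain pseudo-circles $X_n^\pm$:
\begin{itemize}
\item[(5)] $|p_{n+1}-p_n|<\varepsilon_n$ on $\overline{D(0,r_n)}$;
\item[(6)] $A_n\subset\inte A_{n+1}$ and $\overline{B_{n+1}}\subset B_n$;
\item[(7)] $\overline{C_{n+1}^\pm}\subset C_n^\pm\cap O(X_n^\pm,n)$, and $C_{n+1}^\pm$ is essential in $C_n^\pm$;
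\item[(8)] $\dist(z,Z_{n+1})<2^{-n}$ for $z\in C_{n+1}^\pm$.
\end{itemize}
We begin with $p_0=0$, $B_0=\ann(2,5)$, $Z_0=\emptyset$, $r_0=1$ and $a_{0,i}=i+1$. Since $p_0^0$ is the identity, (1)--(4) hold. Suppose now that stage $n$ has been constructed. Let $P$ be the covering in (1) and $d$ its degree.

\smallskip
\emph{Step 1: the position of the new collars.} By (4) and Lemma \ref{fat}, there are essential pseudo-circles $Y^\pm\subset P(C_n^\pm)$ such that $X_n^\pm=P^{-1}(Y^\pm)$ are essential pseudo-circles in $C_n^\pm$ of area greater than $1$. Let $\Omega$ be the annulus between $Y^-$ and $Y^+$.

By (P1), every point of $Y^\pm$ is a limit of points outside $\overline\Omega$. So there is a finite set $Z\subset B_n$ with $P(Z)\cap\overline\Omega=\emptyset$ such that the open sets
\[
O^\pm=\{z\in C_n^\pm\cap O(X_n^\pm,n):\dist(z,Z)<2^{-n}\}
\]
contain $X_n^\pm$. Since $P$ is proper, there are open neighbourhoods $W^\pm\subset P(C_n^\pm)\setminus P(Z)$ of $Y^\pm$ with $P^{-1}(W^\pm)\subset O^\pm$.

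Let $B$, $\Psi$, $s$, $t$ and $\alpha_1,\dots,\alpha_4$ be given by Lemma \ref{collars}. Then $B$ is essential in $P(B_n)$, and $\Delta=\overline{D(0,r_n)}$ lies in its bounded complementary component. The set $P(Z)$ is disjoint from $B\cup\Delta$. The annuli
\[
C^-=\{\alpha_1<|\Psi\circ P|<\alpha_2\},\qquad C^+=\{\alpha_3<|\Psi\circ P|<\alpha_4\}
\]
satisfy
\begin{equation}\label{limitcollars}
X_n^\pm\subset C^\pm\qquad\text{and}\qquad\overline{C^\pm}\subset O^\pm .
\end{equation}
In particular, they are essential in $C_n^\pm$ and have area greater than $1$. Since $P(A_n)$ lies in $\Omega\setminus(W^-\cup W^+)$, we also have
\begin{equation}\label{core}
A_n\subset\{\alpha_2<|\Psi\circ P|<\alpha_3\}.
\end{equation}

\smallskip
\emph{Step 2: the new covering.} Fix $\sigma\in(1,\alpha_1)$ and $\tau\in(\alpha_4,t)$. By Lemma \ref{faber}, there are polynomials $g_k$ and powers of two $N_k\to\infty$ such that, uniformly,
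\begin{equation}\label{gk}
g_k\to p_n\ \text{on }\Delta,\qquad g_k\to0\ \text{on }P(Z),\qquad
\frac{g_k}{\Psi^{N_k}}\to1\ \text{on }\{\sigma\le|\Psi|\le\tau\}.
\end{equation}
By (2), it follows that
\begin{equation}\label{iter}
g_k^i\to p_n^i\quad\text{uniformly on }\overline{B_n},\qquad0\le i\le n.
\end{equation}
The map $\Psi\circ P$ is a covering of degree $d$ from the annulus $G=\{\sigma<|\Psi\circ P|<\tau\}$ onto $\ann(\sigma,\tau)$. Hence $\Psi\circ P=\psi^d$ for a conformal map $\psi:G\to\ann(\sigma^{1/d},\tau^{1/d})$. Put
\[
\psi_k=\psi\cdot\left(\frac{\Psi\circ g_k^n}{\Psi\circ P}\right)^{1/d}
\left(\frac{g_k^{n+1}}{(\Psi\circ g_k^n)^{N_k}}\right)^{1/(dN_k)}.
\]
On each compact subset of $G$, both quotients are defined for large $k$ and tend uniformly to $1$, and we take principal roots. Thus
\begin{equation}\label{power}
\psi_k\to\psi\ \text{locally uniformly in }G,\qquad g_k^{n+1}=\psi_k^{dN_k}.
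\end{equation}
By Rouch\'e's theorem, for large $k$ the map $\psi_k$ has a univalent inverse branch $\chi_k$ on a fixed neighbourhood of the closure of $\ann(\alpha_1^{1/d},\alpha_4^{1/d})$, and $\chi_k\to\psi^{-1}$ uniformly there. By \eqref{iter} and Hurwitz's theorem, for each $z\in Z$ there are points $z_k\to z$ with $g_k^n(z_k)=P(z)$.

\smallskip
\emph{Step 3: stage $n+1$.} For a large $k$, we put
\begin{gather*}
p_{n+1}=g_k,\qquad r_{n+1}=a_{n,4}+1,\qquad a_{n+1,i}=\alpha_i^{N_k},\\
B_{n+1}=\chi_k\bigl(\ann(\alpha_1^{1/d},\alpha_4^{1/d})\bigr),\qquad Z_{n+1}=\{z_k:z\in Z\}.
\end{gather*}
Since $\alpha_1>1$, we have $a_{n+1,1}>r_{n+1}$ for large $k$. Condition (1) holds by \eqref{power}, with degree $dN_k$. As $\overline{B_{n+1}}\cup Z_{n+1}\subset B_n$, condition (2) follows from \eqref{iter}. Conditions (3) and (5) follow from \eqref{gk}.

The sets $C_{n+1}^\pm$ and $C^\pm$ are the images of the same round annuli under $\chi_k$ and $\psi^{-1}$, respectively. On the closures of these round annuli, $\chi_k$ and $\chi_k'$ converge uniformly to $\psi^{-1}$ and its derivative. Therefore \eqref{limitcollars} gives (4), (7) and (8) for large $k$. In the same way, \eqref{core} gives (6). This completes the induction.

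\smallskip
\emph{Step 4: the limit.} By (5), the $p_n$ converge locally uniformly to an entire function $f$, which satisfies \eqref{robust} for every $n$. Put
\[
X^\pm=\bigcap_{n\ge0}\overline{C_n^\pm}=\bigcap_{n\ge0}C_n^\pm,\qquad U=\bigcup_{n\ge0}A_n .
\]
The sets $X^\pm$ are continua, and they have area at least $1$ by (4). Every path from $0$ to $\infty$ meets each $\overline{C_n^\pm}$, and hence meets $X^\pm$. So $X^-$ and $X^+$ separate the plane. By (7) and Lemma \ref{stable}, they are pseudo-circles.

By (6), $U$ is a domain. It contains $A_0$ and is disjoint from $X^\pm$, so it lies in the annulus between $X^-$ and $X^+$. A point of $\partial U$ belongs to $B_n\setminus A_n=C_n^-\cup C_n^+$ for all $n$, and thus to $X^-\cup X^+$. It follows that $U$ is the whole annulus between $X^-$ and $X^+$. By (P1), $\partial U=X^-\cup X^+$.

By (6) and \eqref{robust}, $f^n\to\infty$ locally uniformly in $U$. Suppose that a disk centred on $\partial U$ were contained in $\mathcal F(f)$. It meets $U$, so $f^n\to\infty$ throughout this disk. By (8), it also meets some $Z_n$, and the points of $Z_n$ have bounded orbits by \eqref{robust}. This contradiction shows that $\partial U\subset\mathcal J(f)$. Hence $U$ is a Fatou component.

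It remains to see that $f$ is transcendental. A polynomial of degree at most one with $f(\overline\D)\subset\D$ has only bounded orbits. For a polynomial of higher degree, the points tending to $\infty$ form a single unbounded Fatou component. Since $U$ is bounded, both cases are excluded.
\end{proof}

\begin{remark}
The boundary does not become tame under iteration. As $U$ is bounded, $f^n(U)$ is a Fatou component with boundary $f^n(X^-)\cup f^n(X^+)$. So each of its boundary components has positive area. None of them is a Jordan curve. Indeed, the preimage of a Jordan curve under $f^n$ is locally a finite graph, so each of its non-degenerate subcontinua contains an arc, whereas $X^\pm$ contain none.
\end{remark}

\end{document}
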